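# The spectral boundary of weakly coupled frustrated Heisenberg chains at temperatures $T\neq0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decay of the dynamical structure factor beyond the upper boundary of the spinon continuum is determined for coupled spin 1/2 Heisenberg chains at any temperature $T>0$. Upper and lower bounds are proved whose exponents agree up to a constant factor, uniformly in the interchain coupling $\gamma$. For $\gamma\neq0$ the decay is ultimately exponential. Its rate is of order $\sqrt{\ln(1/\gamma)}$ for unfrustrated chains and of order $\ln\ln(1/\gamma)$ for frustrated ones. The crossover from the behaviour of isolated chains is located.

---

The compounds CuGeO$_3$ and $\alpha'$–NaV$_2$O$_5$ have made the frustrated Heisenberg chain a standard model for neutron inelastic scattering (NIS). Two descriptions of the uniform phase of CuGeO$_3$ have been put forward. One uses isolated chains with substantial frustration [1], and the other uses coupled chains with little frustration [2]. Both ingredients are present in

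$$H=2\sum_{\mathbf r}\left\{J\,\vec S_{\mathbf r}\cdot\vec S_{\mathbf r+\mathbf e_1}+\alpha J\,\vec S_{\mathbf r}\cdot\vec S_{\mathbf r+2\mathbf e_1}+J_\perp\vec S_{\mathbf r}\cdot\vec S_{\mathbf r+\mathbf e_2}\right\},\tag{1}$$

which we take on a periodic $L\times L$ lattice.

Fabricius and Löw [3] diagonalized single chains of 16 and 18 spins. They found that $S(q,\omega)$ drops steeply at an upper boundary which hardly moves with $T$, and they noted that some weight remains beyond it. Here we ask how this weight decays in the infinite system, and what becomes of the boundary when the chains are coupled.

For short-range interactions the decay is at least exponential [4]. In one dimension it is at least as fast as $e^{-c\omega\ln\omega}$ [5–7], and numerical results for integrable chains indicate a Gaussian [8]. Lower bounds on the underlying nested commutators were obtained by Bouch [9] for a special planar model, by Cao [10] for Ising models, and by Shiraishi and Tasaki [11] for XYZ models on hypercubic lattices. Sirker [12] points out that Cao's positivity argument fails for Heisenberg exchange. None of these results gives the dependence of the decay rate on a weak interchain coupling.

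We use the energy unit $\max(|J|,|\alpha J|)=1$, assume $\gamma=|J_\perp|\le1$, and put

$$\lambda=\min(|\alpha|,1/|\alpha|),\qquad \Lambda=\ln(e/\lambda),\qquad\Gamma=\ln(e/\gamma).$$

Infinite values of $\Lambda$ and $\Gamma$ are allowed. The chains are integrable for $\lambda=0$. Let $S(\mathbf q,\omega)$ be the structure factor of $S^z_{\mathbf q}=L^{-1}\sum_{\mathbf r}e^{i\mathbf q\cdot\mathbf r}S^z_{\mathbf r}$. For a rectangle $\Omega$ of positive area in the Brillouin zone, define

$$W_\Omega(\omega)=L^{-2}\sum_{\mathbf q\in\Omega}\int_\omega^\infty S(\mathbf q,\omega')\,d\omega',$$

$$\tau(\omega)=\min\left\{\omega,\ \sqrt\Gamma,\ \ln\min(\omega,\Gamma)+\sqrt\Lambda\right\}.$$

**Theorem.** *Fix $0<T<\infty$, $\Omega$ and $0<\alpha_0\le1$. For $\omega\ge\omega_0$ and all sufficiently large $L$,*

$$e^{-C\omega\tau(\omega)}\le W_\Omega(\omega)\le e^{-c\,\omega\tau(\omega)}.\tag{2}$$

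*The upper bound holds for all $\alpha$ and $\gamma$, with an absolute constant $c>0$. The lower bound holds for all $\gamma$ if $\alpha=0$ or $|\alpha|\ge\alpha_0$. The constants $C$ and $\omega_0$ depend only on $T$, $\Omega$ and $\alpha_0$.*

For fixed $\alpha$ and small $\gamma$, the order of $-\ln W_\Omega$ is given in the following table.

| | below the crossover | crossover at | above the crossover |
|---|---|---|---|
| $\alpha=0$ | $\omega^2$ | $\omega\sim\sqrt{\ln(1/\gamma)}$ | $\omega\sqrt{\ln(1/\gamma)}$ |
| $\alpha\ne0$ | $\omega\ln\omega$ | $\omega\sim\ln(1/\gamma)$ | $\omega\ln\ln(1/\gamma)$ |

The first column has the forms expected for isolated chains [6,8]. Our main result is the dependence on $\gamma$ and $\lambda$.

We derive (2) from estimates on nested commutators. Let $\mathcal L=[H,\cdot\,]$, $\sigma=\sigma^z_0$ and $O_n=\mathcal L^n\sigma$. Up to a constant, $2\vec S_{\mathbf r}\cdot\vec S_{\mathbf r'}$ is the transposition $P_{\mathbf{rr}'}$. We write $\|O\|$ for the operator norm, $\mathrm{tr}$ for the normalized trace, and $\|O\|_2^2=\mathrm{tr}\,O^\dagger O$. The constants $c,C$ may change from line to line. With

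$$\nu=\min(n,\Gamma),\qquad\theta_n=\min\{\sqrt\nu,\ \ln\nu+\sqrt\Lambda\},$$

we shall prove, for $n\ge2$ and under the conditions of the theorem,

$$(cn/\theta_n)^n\le\|O_n\|_2\le\|O_n\|\le(Cn/\theta_n)^n.\tag{3}$$

These norms are those of the infinite lattice once $L$ is large compared with $n$. Steps 1 and 2 give the upper bound in (3), and steps 3 to 5 give the lower bound. Steps 6 and 7 deduce (2).

**1.)** We begin with an isolated chain. For any $\alpha$ one has [5–7]

$$\|O_n\|\le\big(Cn/\ln(n+1)\big)^n,\qquad\|e^{z\mathcal L}\sigma\|\le\exp(Ce^{C|z|}).\tag{4}$$

This also holds on rings of any length, because at most $C^n(j+1)^{n-j}$ contributing sequences of bonds enlarge the covered interval exactly $j$ times. For $\alpha=0$ we need the stronger bound

$$\|O_n\|\le(C\sqrt n)^n.\tag{5}$$

As in the quantum transfer matrix method [13], we approximate an exponential of $H$ by a product of transfer matrices. Here the number of factors must be kept proportional to the imaginary time.

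On a ring of $N$ spins take $H=\sum_jP_{j,j+1}$. Let $R_{aj}(u)=u+P_{aj}$ and $t(u)=\mathrm{Tr}_a\,R_{aN}(u)\cdots R_{a1}(u)$, where $a$ is an auxiliary spin. We use the following standard facts [14]. The $t(u)$ are normal and commute. The operator $U=t(0)$ is the translation, and $t'(0)=UH$. Finally,

$$t(u)t(u-1)=(u^2-1)^N+u^Nt_2(u),$$

where $t_2$ is the trace, over an auxiliary triplet, of a product of $N$ operators of norm at most $3+|u|$.

The last relation shows that $t(u)$ is invertible for $|u|\le1/5$ and $N\ge3$. In a common eigenstate $m$, the eigenvalue of $U^{-1}t(u)$ is therefore

$$\prod_{i=1}^N(1+u\zeta_{mi}),\qquad|\zeta_{mi}|\le5,\qquad\sum_i\zeta_{mi}=E_m.$$

Let $b$ be large. Put $M=\lceil Bb\rceil$, with a constant $B\ge50$, and $N=\lfloor1.1^M\rfloor$. The truncated exponential $e_M(x)=\sum_{j\le M}x^j/j!$ satisfies

$$|e^{-x}e_M(x)-1|\le\frac{e^{2|x|}|x|^{M+1}}{(M+1)!}\le0.82^M\qquad(|x|\le M/5).$$

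Define $u_1,\dots,u_M$ by $e_M(b\zeta)=\prod_k(1+u_k\zeta)$. Since $e_M$ has no zero in that disc, $|u_k|\le1/10$. For $|s|\le2$ put $D(s)=\prod_kt(su_k)$. The eigenvalues of $U^{-M}D(s)$ are

$$\prod_ie_M(sb\zeta_{mi})=e^{sbE_m}\big(1+O(0.82^MN)\big),$$

and the error tends to zero as $b\to\infty$. Now consider

$$G(b)=2^{-N}\sum_{m,m'}|\sigma_{mm'}|^2e^{b(E_m-E_{m'})},\qquad F_N(s)=\mathrm{tr}\big(D\sigma^z_1D^{-1}\sigma^z_{M+1}\big).$$

All terms of $G$ are nonnegative. Together with (4) this gives

$$|F_N(1)|\ge G(b)/2,\qquad|F_N(s)|\le2G(2b)\le\exp(Ce^{Cb}).\tag{6}$$

Let $\mathcal T$ be the product of $MN$ matrices $R$ whose trace over $M$ auxiliary spins is $D$. Put $F(s)=\mathrm{tr}(\mathcal T\sigma^z_1\mathcal T^{-1}\sigma^z_{M+1})$, with the auxiliary spins included in the trace. The factors belonging to sites $j>M+1$ cancel in $F$, and $\|R\|\,\|R^{-1}\|\le3/2$. Hence $|F(s)|\le(3/2)^{M(M+1)}$.

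Moreover $F_N-F=O(s^{N-M})$ at $s=0$. To see this, label the two legs leaving the vertex of auxiliary spin $k$ and site $j$: the auxiliary leg by $j-k$, the site leg by $j-k-1$. At order $s^0$, conjugation by $R$ moves an operator between legs of equal label. A term of higher order raises the largest label in its support by at most one. The operator $\sigma_1^z$ starts with label 0, and the final auxiliary legs have labels at least $N-M$. Thus

$$\mathcal T\sigma^z_1\mathcal T^{-1}=O'+O(s^{N-M}),$$

where $O'$ acts on the ring alone. Multiplying by $\mathcal T$ and tracing over the auxiliary spins gives $D\sigma^z_1D^{-1}=O'+O(s^{N-M})$, which proves the claim.

By (6) and the Schwarz lemma on $|s|\le2$, we have $|F_N(1)-F(1)|\le1$ if $B$ is large enough. Therefore $G(b)\le e^{Cb^2}$. The Taylor series of $G$ gives $\|O_n\|_2^2\le(2n)!\,b^{-2n}G(b)$. Take $b=\sqrt n$, so that $N>2n+2$ for large $n$. Since $O_n$ acts on $2n+1$ sites, $\|O_n\|\le2^{n+1}\|O_n\|_2$, and (5) follows.

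**2.)** Next we add the weak bonds. Write $H=H_0+V$, where $H_0$ consists of independent chains and the bonds of $V$ have strength at most $\varepsilon$. Put

$$g(t)=\sum_n\frac{t^n}{n!}\,e^{8n+2}\,\|\mathcal L_0^n\sigma\|.$$

We claim that $18\varepsilon t\,g(t)^2\le1$ implies

$$\|e^{z\mathcal L}\sigma\|\le2g(t)\quad(|z|\le t),\qquad\text{and hence}\quad\|O_n\|\le2\,n!\,g(t)\,t^{-n}.\tag{7}$$

Following Ref. [15], give a sum $O=\sum_XO_X$ of terms with supports $X$ the weight $\mathcal N_\xi(O)=\sum_Xe^{\xi|X|}\|O_X\|$. Since $\mathcal L_0^n\sigma$ acts on at most $4n+1$ sites, $\mathcal N_2(e^{z\mathcal L_0}\sigma)\le g$. By isotropy the same holds for each spin component.

There are at most three translation invariant families of bonds. The terms of $V(z)=e^{z\mathcal L_0}V$ containing a given site therefore have total $\mathcal N_1$-weight at most $\varphi=9\varepsilon g^2/2$. This gives

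$$\mathcal N_{\xi-\delta}([V(z),O])\le\frac{2\varphi}{e\delta}\,\mathcal N_\xi(O)\qquad(0<\delta\le\xi\le1).$$

The $m$th term of the Dyson series is a time-ordered integral of $m$ such commutators applied to $e^{z\mathcal L_0}\sigma$. With $\delta=1/m$ its norm is at most $(2\varphi t)^mg\le2^{-m}g$. This proves (7).

We apply (7) in three ways.

(i) Take $H_0=0$. Then (7) holds with $g=e^2$ at an absolute $t_0>0$, on finite lattices as well. Hence $\|O_n\|\le(Cn)^n$.

(ii) Take for $H_0$ the stronger of the two families of bonds along the chains. This is a sum of unfrustrated chains, so (5) gives $g(t)\le e^{C(1+t^2)}$. With $\vartheta^2=\min(\nu,\Lambda)$ we have $\varepsilon\le e^{1-\vartheta^2}$. For large $\vartheta$ we may choose $t=c\vartheta$, which gives $\|O_n\|\le(Cn/\vartheta)^n$.

(iii) Take for $H_0$ the full isolated chains. Then $\varepsilon\le e^{1-\nu}$, and (4) gives $g(t)\le\exp(Ce^{Ct})$. For large $\nu$ we may choose $t=c\ln\nu$, which gives $\|O_n\|\le(Cn/\ln\nu)^n$.

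Since $\theta_n\le\vartheta+\ln\nu$, these three estimates prove the upper bound in (3).

**3.)** For the lower bound we isolate one coefficient of a nested commutator that can be evaluated exactly. Its building block is a line of spins $-K,\dots,K$, which we call a tooth. Put

$$A=\sum_i\sigma^+_{i+1}\sigma^-_i,\qquad Y_K=\sigma^-_{-K}\cdots\sigma^-_{-1}\,\sigma^+_0\cdots\sigma^+_K,\qquad k=K(K+1).$$

The coefficient of $Y_K$ in $e^{zA}\sigma_j^+e^{-zA}$ is

$$\pm\,\delta_{j0}\,d_Kz^k,\qquad d_K=2^K\prod_{r=0}^K\prod_{p=1}^K\frac1{r+p}\ \ge\ (2K)^{-k}.\tag{8}$$

To prove this we use Jordan–Wigner fermions. The operator $A$ is the second quantization of the shift $\mathsf s$. The string of $\sigma^+_j$ is that of $2\Pi_j-1$, where $\Pi_j$ projects on the sites $\ge j$. The coefficient is therefore a determinant with rows $r=0,\dots,K$. Its columns are $e^{z\mathsf s}|j\rangle$ and

$$e^{z\mathsf s}(2\Pi_j-1)e^{-z\mathsf s}|{-p}\rangle,\qquad p=1,\dots,K.$$

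The last matrix is block lower triangular, with diagonal blocks $-1$ and $1$. If $j<0$, the column $p=1$ vanishes. If $j>0$, the row $r=0$ vanishes.

For $j=0$, integration of $[\mathsf s,\Pi_0]=-|0\rangle\langle-1|$ shows that the entries are

$$\frac{z^r}{r!}\qquad\text{and}\qquad\frac{2(-1)^pz^{r+p}}{r!\,(p-1)!\,(r+p)}.$$

Cauchy's determinant, with one column sent to infinity, gives

$$\left|\det\left[1,\ \frac1{r+p}\right]\right|=\frac{\prod_rr!\,\prod_p(p-1)!}{\prod_{r,p}(r+p)}.$$

The factorials cancel, and (8) follows.

Now expand $\mathcal L^n\sigma_0^+$ in the orthogonal strings of $1,\sigma^z,\sigma^\pm$. By isotropy its 2-norm is $\|O_n\|_2/\sqrt2$. Assign the charge $\pm1$ to $\sigma^\pm$. Each commutator with a bond is a sum of three *steps*: two hops, which move one unit of charge along the bond, and a $\sigma^z\sigma^z$ step. A sequence of steps contributes only if each step touches the origin or a site touched earlier.

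Let $d=1$ for $\alpha=0$ and $d=2$ otherwise. We call the chain bonds of length $d$ leg bonds. Their strength is at least $\alpha_0$.

Place $Y_K$ on the sites $x=di$ of one chain. Its dipole moment is $dk$, and no step raises the dipole moment by more than $d$. In order $k$, only leg hops to the right can therefore contribute, and (8) applies. Since $\|O_n\|_2^{1/n}$ is nondecreasing in $n$, we obtain

$$\|O_n\|_2\ge(c\sqrt n)^n.\tag{9}$$

**4.)** To go beyond (9) we attach many teeth to a tree. Let $K\ge2$. Let $\mathcal G$ be a tree in $\mathbb Z^2$, rooted at the origin, whose edges point right or up. Replace each upward edge by three interchain bonds and each rightward edge by $N_c$ cells. A cell is a row of $2K+4$ leg bonds through the sites $x=di$, $i=0,\dots,2K+4$, with $x$ measured from the start of the cell. These bonds form the skeleton.

Every cell carries a tooth, joined to it by one bond called the rung. We use one of two arrangements throughout.

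(A) For $d=2$, the tooth consists of the odd sites $x=3,5,\dots,4K+3$ of the same chain. The rung joins its middle to the site $i=K+1$.

(B) The tooth consists of the sites directly above $i=2,\dots,2K+2$. The rung joins its middle to the site $i=K+2$.

Define a string $Y$ as follows. Each tooth carries $Y_K$. A skeleton site carries $\sigma^+$, $\sigma^z$ or $\sigma^-$ according as it has 0, 1 or 2 outgoing bonds, rungs included. Every branch of the tree then has total charge $+1$. Let $n'$ be the number of skeleton bonds plus $k+1$ times the number of teeth.

We claim that a sequence contributing to $Y$ in $\mathcal L^{n'}\sigma_0^+$ consists of one outward hop on each skeleton bond and each rung, and of $k$ hops to the right within each tooth.

Introduce a height $w$ which depends on $x$ only. In every period it rises by one from $x=di$ to $x=di+1$, for $2\le i\le2K+1$, and it is constant otherwise. It changes by at most one along any bond.

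Call the connected components of the bonds along which $w$ changes *clusters*. A cluster is a single site or a *ramp*. Within a period, the ramp is the chain segment $2\le x\le2K+2$ for $d=1$ and $3\le x\le4K+4$ for $d=2$. By construction, the clusters meeting $Y$ form a tree under adjacency.

A step between different clusters leaves the sum of height times charge unchanged. A step inside a cluster raises this sum by at most one. Every cluster meeting $Y$, apart from the origin, has to be entered. In the sequences of the claim, each of the $n'$ steps is either a first entry into such a cluster or a hop raising the sum by one. There is thus no step to spare, and the same must hold in every contributing sequence.

It follows that each adjacent pair of these clusters is joined by exactly one step. By charge conservation this step is an outward hop. Inside a ramp only hops that raise $w$ occur. None of them ends at the site $i=2$, which carries $\sigma^z$, so a skeleton ramp must be entered there. The skeleton leaves the ramp from $i=2K+2$, the only site bonded to the next skeleton cluster.

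For $d=2$, the allowed hops inside a ramp can lead from even to odd sites but never back. In case (A) the odd sites have total charge 1, so exactly one such hop occurs. In case (B) the odd sites of both the lower and the upper ramp have total charge 0, so they are never touched.

In either case a tooth is reached by exactly one step, which puts $\sigma^+$ on one of its sites. The tooth then evolves under $A$. By (8), that site is the middle one and $k$ hops follow. Charge conservation finally requires one hop on each skeleton bond. This proves the claim.

At a skeleton site, successive outgoing hops give $\sigma^+\to-\sigma^z\to-2\sigma^-$, whatever their order. Each tooth contributes $\pm k!\,d_K$ times its couplings. Hence all interleavings of the steps give the same contribution.

Their number follows from the hook length formula for forests [16], with each rung and its tooth treated as a path of $k+1$ steps. Let $h_e$ be the number of steps in the branch beginning with the skeleton bond $e$, and $J_e$ the coupling on that bond. The coefficient $c_Y$ of $Y$ then obeys

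$$|c_Y|\ge n'!\prod_{e}\frac{|J_e|}{h_e}\ \prod_{\rm teeth}\frac{|J_{\rm rung}|\,\alpha_0^k\,d_K}{k+1}.\tag{10}$$

**5.)** It remains to choose the tree. Given $n$, let $K=\lceil\theta_n\rceil+1$. A cell with its tooth takes $\kappa=k+2K+5$ steps. If $n\le\kappa$, then (9) already gives (3), so we assume $n>\kappa$.

If $\theta_n=\ln\nu+\sqrt\Lambda$, we use arrangement (A). Otherwise $\theta_n=\sqrt\nu<\sqrt n$, so $\nu=\Gamma$, and we use (B). In both cases $|J_{\rm rung}|\ge e^{-K^2}$ and $\ln\nu\le K$. By (8), the product over teeth in (10) is at least $(CK)^{-n'}$. We show that the product over $e$ is at least $C^{-n'}$, with $n/11\le n'\le n$.

If $n<4\lceil\Gamma\rceil\kappa$, let $\mathcal G$ be one rightward edge and $N_c=\lfloor n/\kappa\rfloor$. There are at most $Cn'/K$ skeleton bonds, all of them leg bonds, and $\ln h_e\le\ln n\le CK$. This gives the required bound.

Otherwise let $N_c=\lceil\Gamma\rceil$, and take the largest $j\ge1$ with $4^jN_c\kappa\le n$. We need a tree with small branches on average. Such trees were first constructed by Bouch [9]; see also Ref. [11]. The following one has the orientation required here.

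Its vertices are the pairs $(x,y)$ with $0\le x,y<2^j$. Let $v(x)$ be the exponent of 2 in $x$, with $v(0)=j$. The parent of $(x,y)\neq(0,0)$ is $(x-1,y)$ if $v(y)\ge v(x)$, and $(x,y-1)$ otherwise. At least half of the edges point right, so $n'\ge\frac38\,4^jN_c\kappa\ge n/11$.

The rank $m=\max(v(x),v(y))$ never decreases towards the root. A path towards the root can leave a dyadic square of side $2^{m+1}$ only through a vertex of rank greater than $m$. A vertex of rank $m$ therefore has at most $4^{m+1}$ descendants, itself included. The fraction of vertices of rank $m$ is at most $2^{1-m}$. Consequently

$$\sum_e\ln h_e\le4^jN_c(2K+4)\sum_{m\ge0}2^{1-m}\ln(4^{m+1}N_c\kappa)\le C\,4^jN_cK^2\le Cn'.$$

The skeleton contains at most $3\cdot4^j$ interchain bonds. They contribute a factor of at least $e^{-3\cdot4^j\Gamma}\ge e^{-Cn'}$.

Thus $|c_Y|\ge(cn'/K)^{n'}$ in both cases. The string $Y$ occupies at most $n'+1$ sites, so $\|Y\|_2\ge2^{-(n'+1)/2}$. The monotonicity of $\|O_n\|_2^{1/n}$ now gives the lower bound in (3).

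**6.)** We pass to the Gibbs state $\rho$ at inverse temperature $\beta$. The zone average of $S(\mathbf q,\omega)$ is one quarter of a probability measure with even moments $\mu_{2n}=\langle O_n^\dagger O_n\rangle$. Clearly $\mu_{2n}\le\|O_n\|^2$. We need a matching lower bound.

Let $1-\Delta_{\mathbf r}$ be the average over conjugations by $1,\sigma^x,\sigma^y,\sigma^z$ at the site $\mathbf r$. Then

$$\|O_n\|_2^2=\Big\langle\prod_{\mathbf r}(1-\Delta_{\mathbf r})(O_n^\dagger O_n)\Big\rangle=\sum_X(-1)^{|X|}\Big\langle\prod_{\mathbf r\in X}\Delta_{\mathbf r}(O_n^\dagger O_n)\Big\rangle.$$

A set $X$ contributes only if it lies in a connected set of at most $2n+1$ sites containing the origin. There are at most $C^n$ such $X$. Hence some Pauli string $Z$ on at most $2n+1$ sites satisfies

$$\|O_n\|_2\le C^n\|O_nZ\rho^{1/2}\|_{\rm HS},$$

where HS denotes the unnormalized Hilbert–Schmidt norm.

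Apply the three-lines theorem to $O_n\rho^zZ\rho^{1/2-z}$ in the strip $-t_0/\beta\le\mathrm{Re}\,z\le1/2$. On the right edge its HS norm equals $\mu_{2n}^{1/2}$. On the left edge it is at most $C^n\|O_n\|$, by case (i) of step 2 applied to each factor of $Z$. With $\eta=2t_0/(2t_0+\beta)$ we obtain

$$\|O_n\|_2\le C^n\mu_{2n}^{\eta/2}\,\|O_n\|^{1-\eta}.$$

By (3) the two norms of $O_n$ differ by at most a factor $C^n$. Therefore

$$(cn/\theta_n)^{2n}\le\mu_{2n}\le(Cn/\theta_n)^{2n},\tag{11}$$

where only $c$ depends on $T$.

**7.)** Finally we convert moments into spectral weight. The definitions give

$$\theta_n\le\theta_{n'}\le2\sqrt{n'/n}\;\theta_n\quad(n'\ge n),\qquad\tau\le\theta_{n_\omega}\le3\tau\quad\text{for }n_\omega=\lceil\omega\tau(\omega)\rceil.\tag{12}$$

In particular, $n_\omega/\theta_{n_\omega}$ lies between $\omega/3$ and $2\omega$.

For the upper bound in (2), use $W_\Omega(\omega)\le\mu_{2n}\omega^{-2n}$ with $n=\lfloor n_\omega/\ell\rfloor$. By (12), $n/\theta_n\le4\omega/\sqrt\ell$. For a sufficiently large absolute constant $\ell$, Eq. (11) gives $W_\Omega\le e^{-2n}$, as required.

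For the lower bound put $Q=\mathcal L^nS^z_{\mathbf q}$. Detailed balance and inversion symmetry give

$$f_n(\mathbf q):=\int_0^\infty\omega^{2n+1}(1-e^{-\beta\omega})S(\mathbf q,\omega)\,d\omega=\tfrac12\big\langle[Q^\dagger,\mathcal LQ]\big\rangle.$$

By locality, $f_n$ is a nonnegative trigonometric polynomial of degree at most $4n+2$ in each component of $\mathbf q$. Its zone average is at least $c(\mu_{2n}-1)$.

The Remez inequality [17] bounds a trigonometric polynomial of degree $D$ everywhere by $C^D$ times its maximum modulus on a given interval. Apply it in each variable to the average of $f_n$ over a sliding rectangle with half the side lengths of $\Omega$. It follows that $\Omega$ carries at least a fraction $C^{-n}$ of the integral of $f_n$. For large $L$ the same holds for the sums over $\mathbf q$.

Now split the frequency integral at $\omega$ and apply the Cauchy–Schwarz inequality. For large $n$, Eq. (11) gives

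$$(c_1n/\theta_n)^{2n}\le L^{-2}\sum_{\mathbf q\in\Omega}f_n(\mathbf q)\le\omega^{2n+1}+\big(W_\Omega(\omega)\,\mu_{4n+2}\big)^{1/2}.$$

Choose $n=\ell'n_\omega$, with the constant $\ell'$ so large that $c_1n/\theta_n\ge3\omega$. This is possible by (12). The first term on the right is then at most half of the left side. The upper bound in (11) yields $W_\Omega(\omega)\ge C^{-n}$, which completes the proof of the theorem.

In summary, the spectral boundary is never strict at $T>0$, in any window of wave vectors. The fall-off beyond it has the same functional form at every temperature, and this form distinguishes frustration from interchain coupling. We note three consequences.

(i) For unfrustrated chains, the model assumed for $\alpha'$–NaV$_2$O$_5$ in Ref. [3], the edge is Gaussian only up to $\omega\sim\sqrt{\ln(1/\gamma)}$. An exponentially small interchain coupling therefore limits its steepness.

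(ii) For frustrated chains, such as the model with $\alpha=0.35$ used for CuGeO$_3$, the one-dimensional law extends to $\omega\sim\ln(1/\gamma)$. The final decay rate grows only like $\ln\ln(1/\gamma)$ as the chains decouple.

(iii) Weak frustration preserves the Gaussian upper bound up to $\omega\sim\sqrt{\min(\Lambda,\Gamma)}$. Near the other integrable limit, $|\alpha|\to\infty$, the theorem gives the complete crossover. There, for $\gamma=0$, $-\ln W_\Omega$ is of order $\omega\min\{\omega,\ \ln\omega+\sqrt{\ln|\alpha|}\}$.

The theorem fixes the exponents only up to constant factors, so it does not provide a quantitative fit to NIS data. The lower bound holds for each $\alpha\neq0$, but we have not proved it uniformly as $\alpha\to0$. It also concerns windows of wave vectors rather than a single $\mathbf q$. These refinements remain open.
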